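# Levinson's theorem for graphs with arbitrary periodic leads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Childs and Gosset proved Levinson's theorem for a finite graph with semi-infinite paths attached. We prove it for a finite graph with arbitrary periodic leads attached, with no assumption on the band structure or on threshold resonances. A solution that grows like $x^r$ in a channel whose dispersion vanishes to order $m$ counts as $1-(2r+1)/m$ of a bound state, whenever this number is positive. Half-bound states are the case $m=2$, $r=0$. If there are no flat bands, the leads may also be perturbed along their whole length, provided the perturbation has a finite moment of order $M-1$, where $M$ is the largest order of a threshold. This exponent is optimal for every even $M$.

## 1. Introduction

Childs and Gosset [1], extending Childs and Strouse [2], attach $n$ paths to a weighted graph with $m_{\rm int}$ internal vertices. They show that as the energy crosses the band once, the determinant of the S-matrix winds

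$$m_{\rm int}-n_b-n_c-\tfrac12 n_h \tag{1}$$

times. Here $n_b+n_c$ counts bound states and $n_h$ counts half-bound states. The strongest related results I know are the following.

* **Decaying perturbations.** Ballesteros, Franco Córdova, Naumkin and Schulz-Baldes [3] treat matrix potentials on $\mathbb Z$ with a finite first moment. All their channels have dispersion $2\cos k$. For the scalar half-line see [4, 5].
* **Embedded thresholds.** Austen, Parra, Rennie and Richard [6] and Nguyen, Parra and Richard [7] prove a topological Levinson theorem for a discrete magnetic half-cylinder with a potential on its first layer. The bands overlap, but each is a translate of $2\cos k$.
* **Periodic backgrounds.** Graf and Porta [8] prove a relative Levinson theorem for an isolated band, excluding embedded eigenvalues and semi-bound states. For general graphs with periodic leads, Poretskii and Smorchkov [9] construct the S-matrix at energies other than thresholds and flat bands.
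* **Degenerate thresholds.** Wang, Gullans, Na, Whitsitt and Gorshkov [10] find a fractional correction for continuum emitter models with dispersion $k^m$; see also [11]. In [10] the coupling has rank one, and bright zero-energy states and embedded bound states are excluded. General interactions are left open there.

**What is new.** Theorem 1 covers every periodic lead. Bands may overlap, cross or be flat. Thresholds may have any order, and thresholds of different orders may coincide with each other and with eigenvalues. Every threshold resonance is allowed, and its contribution is determined exactly. When all thresholds are quadratic and no band is flat, the theorem needs only a first moment, and so covers the models of [1, 3, 6, 7] at once.

The proof uses the standard reduction of a Birman–Schwinger operator to its kernel (compare [12]). Classifying resonances by their behaviour at infinity is familiar for higher-order Schrödinger operators (see for example [13]). Fractional resonance weights also occur for potentials with critical decay [14]. The main point here is that the leading threshold matrix never has to be computed: its invertibility follows from positivity and scaling.

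## 2. Results

Write $\langle x\rangle=1+|x|$, $\|a\|_{\ell^1_t}=\sum_x\langle x\rangle^t|a(x)|$ and $\hat u(k)=\sum_x e^{-ikx}u(x)$. Inner products are antilinear in the first argument.

### Leads and channels

Let $H_0$ be a self-adjoint, translation-invariant, finite-range operator on $\ell^2(\mathbb Z;\mathbb C^d)$, with Hermitian symbol $h(k)$. By Rellich's theorem [15, §II.6], near each point $h$ has an analytic orthonormal eigenbasis with analytic eigenvalues. A constant eigenvalue branch is a *flat band*.

A *channel* $j$ at energy $E$ is a nonconstant branch passing through $E$. It consists of a point $k_j$ and a member $e_j$ of the local eigenbasis such that

$$h(k_j+k)e_j(k)=(E+\lambda_j(k))e_j(k),\qquad \lambda_j(0)=0 .$$

Its *order* $m_j$ is the order of vanishing of $\lambda_j$ at $0$. A *threshold* is an energy with a channel of order at least $2$. There are finitely many thresholds, and finitely many channels at each energy. Let $M$ be the maximum of $2$ and all channel orders.

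### Graphs

The vertex set $\Omega$ is either all of $\mathbb Z\times\{1,\dots,d\}$, or the half $x\ge1$ together with finitely many other sites. Functions and matrices on $\Omega$ are extended by zero.

A self-adjoint $H$ on $\ell^2(\Omega)$ is *admissible* if the $d\times d$ blocks of $V=H-1_\Omega H_01_\Omega$ satisfy

$$\sum_{x,y}\langle x\rangle^{M-1}\langle x-y\rangle^K\|V_{xy}\|<\infty\quad\text{for every }K. \tag{2}$$

For $V$ of finite range, this is just a finite moment of order $M-1$. If $H_0$ has a flat band, we require $V$ to be finitely supported.

Every finite Hermitian-weighted graph with finitely many periodic leads attached is admissible. Take the union of the unit cells of the leads as the cell, and place the remaining vertices at sites with $x\le0$.

### Counting states

Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$, equal to $1$ near $0$ and with sufficiently small support. For a polynomially bounded $u$, its *component in channel $j$* is the scalar sequence $u_j=\Pi_ju$ given by

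$$\hat u_j(k)=\chi(k)\,e_j(k)^*\,\hat u(k_j+k).$$

The results hold for any choice of $\chi$ and of the $e_j$.

A *solution* at energy $E$ is a polynomially bounded $u$ on $\Omega$ with $Hu=Eu$. Let $\deg_ju$ be the least integer $r\ge-1$ such that $u_j(x)=o(|x|^{r+1})$ as $|x|\to\infty$. If $V$ is finitely supported, this is the degree of the polynomial multiplying the $j$th Bloch wave far out on the leads. Define

$$\gamma(u)=\max\Big\{0,\ \max_j\frac{2\deg_ju+1}{m_j}\Big\}.$$

Let $\mathcal S_\gamma$ and $\mathcal S_{<\gamma}$ be the vector spaces of solutions with $\gamma(u)\le\gamma$ and $\gamma(u)<\gamma$. Put

$$n_0(H,E)=\dim\ker_{\ell^2}(H-E),\qquad n_\gamma(H,E)=\dim\mathcal S_\gamma/\mathcal S_{<\gamma}\quad(0<\gamma<1),$$

$$\mathcal N(H,E)=\sum_{0\le\gamma<1}(1-\gamma)\,n_\gamma(H,E).$$

Only finitely many values of $\gamma<1$ can occur. Those with $\gamma>0$ occur only at thresholds.

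### Main theorems

For admissible $H,H'$ on the same $\Omega$, the difference $H-H'$ is trace class. Let $S(E)$ be the scattering matrix of $H$ relative to $H'$, and let

$$D(z)=\det\big(1+(H-H')(H'-z)^{-1}\big).$$

We use the Birman–Krein formula [16, Ch. 8]:

$$\det S(E)=\overline{D(E+i0)}\big/D(E+i0)\quad\text{for almost every }E, \tag{3}$$

with $\det S=1$ outside the absolutely continuous spectrum.

**Theorem 1.** *Let $H,H'$ be admissible on $\Omega$.*

1. *$H$ has finitely many distinct eigenvalues and no singular continuous spectrum. All $n_\gamma(H,E)$ are finite, except $n_0$ at flat-band energies.*
2. *Put $\mu(E)=\mathcal N(H,E)-\mathcal N(H',E)$. For every real $E$ there is $c\ne0$ such that $D(z)=(c+o(1))(z-E)^{\mu(E)}$ as $z\to E$ in any manner in $\operatorname{Im}z>0$.*
3. *The phase of $\det S$, as given by (3), is continuous off a finite set and has one-sided limits there. Let $2\pi w$ be the sum of its increments over the complementary intervals. Then*

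$$\boxed{\,w=-\sum_{E}\ \sum_{0\le\gamma<1}(1-\gamma)\,\big(n_\gamma(H,E)-n_\gamma(H',E)\big).\,}$$

*At a flat-band energy, $n_0(H,E)-n_0(H',E)$ means the trace of the difference of the two eigenprojections. This difference has finite rank.*

The core of the proof is a local statement on the full line.

**Theorem 2.** *Let $H=H_0+V$ be self-adjoint on $\ell^2(\mathbb Z;\mathbb C^d)$, where $h$ need only be real-analytic. Suppose that $E$ is not a flat-band energy, and that (2) holds with an integer $M\ge2$ that is at least the order of each channel at $E$. Then $\mathcal S_{<1}$ is finite-dimensional, and as $z\to E$ in $\operatorname{Im}z>0$,*

$$\det\big(1+V(H_0-z)^{-1}\big)=(c+o(1))(z-E)^{\mu},\qquad \mu=\mathcal N(H,E)-\sum_j\frac{\lfloor m_j^2/4\rfloor}{m_j},$$

*with $c\neq 0$. If $\mathcal S_{<1}=0$, every matrix element of $(H-z)^{-1}$ is bounded near $E$.*

Sections 3–6 prove Theorem 2. In them we take $E=0$ and set

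$$s=\frac{M-1}2,\qquad \sigma_j=\frac{m_j-1}2,\qquad p_j=\Big\lfloor\frac{m_j}2\Big\rfloor=\lceil\sigma_j\rceil .$$

## 3. Growth of solutions

We denote a Fourier multiplier by its symbol. A smooth multiplier is convolution with a rapidly decreasing sequence. It therefore preserves $\ell^1_t$, $O(\langle x\rangle^t)$ and $o(|x|^t)$, and so do $\Pi_j$ and $\Pi_j^*$. By (2), $V$ maps $O(\langle x\rangle^t)$ into $\ell^1_{M-1-t}$. Let $\nabla a(x)=a(x)-a(x-1)$, with symbol $q=1-e^{-ik}$.

Choose $\varepsilon\in(0,1)$ so small that:

* the $\varepsilon$-arcs about distinct points $k_j$ are disjoint;
* the local eigenpairs are analytic on the complex disc $|k|\le\varepsilon$;
* the local eigenvalues have no zero in $0<|k|\le\varepsilon$.

We take $\operatorname{supp}\chi\subset(-\varepsilon,\varepsilon)$. Fix $\varphi\in C_c^\infty(-\varepsilon,\varepsilon)$ with $\varphi\ge0$ and $\varphi=1$ near $\operatorname{supp}\chi$. As a multiplier, $\lambda_j$ means $\varphi\lambda_j$.

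Put $G(z)=(H_0-z)^{-1}$ and $g_j(z)=\varphi/(\lambda_j-z)$. Then

$$\Pi_j\Pi_l^*=\delta_{jl}\chi^2,\quad \Pi_jH_0=\lambda_j\Pi_j,\quad \Pi_jG=g_j\Pi_j,\quad G=R+\sum_j\Pi_j^*g_j\Pi_j . \tag{4}$$

Here $R(z)$ is a smooth multiplier that is analytic in $z$ at $0$, and $\Pi_jR=(1-\chi^2)g_j\Pi_j$. For polynomially bounded $u$,

$$u=\sum_j\Pi_j^*u_j+R(0)H_0u,\qquad \nabla^lu_j=\frac{\varphi q^l}{\lambda_j}\,(H_0u)_j\quad(l\ge m_j), \tag{5}$$

and the last multiplier is smooth.

**Lemma 3.** *(a) If $a\to0$ at $\pm\infty$ and $t\ge1$, then $\|a\|_{\ell^1_{t-1}}\le C\|\nabla a\|_{\ell^1_t}$.*

*(b) Let $0\le n<l$ be integers. If $a=o(|x|^n)$ and $\nabla^la\in\ell^1_{l-1-n}$, then*

$$|\nabla^na(x)|\le C\sum_{|y|\ge|x|}\langle y\rangle^{l-1-n}|\nabla^la(y)| .$$

*If moreover $\nabla^la\in\ell^1_{l-n}$, then $\nabla^na\in\ell^1$.*

*Proof.* If $a\to0$, then $|a(x)|\le\sum_{|y|\ge|x|}|\nabla a(y)|$. This gives (a).

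For (b), descend from $i=l-1$ to $i=n$. If $\nabla^{i+1}a\in\ell^1_{i-n}$, then $\nabla^ia$ has limits at $\pm\infty$. They vanish because $a=o(|x|^i)$. When $i>n$, part (a) then gives $\nabla^ia\in\ell^1_{i-n-1}$. Iterating the first inequality gives the bound, and summing it over $x$ gives the last claim. ∎

The next lemma excludes growth rates between consecutive integers.

**Lemma 4.** *Let $u$ be a solution with $u_j=o(|x|^n)$ for all $j$, where $0\le n\le M-1$ is an integer. If $n\ge1$, then $u=O(\langle x\rangle^{n-1})$. If $n=0$, then $u$ is rapidly decreasing.*

*Proof.* Let $f=H_0u=-Vu$. If $u=O(\langle x\rangle^t)$, then $f=O(\langle x\rangle^{t-1})$ because $M\ge2$. Iterating with (5) gives $u=o(|x|^n)$.

Let $\nu=n-1$ if $n\ge1$, and let $\nu<0$ be arbitrary if $n=0$. For $0<\delta\le1$ put

$$\omega(x)=\langle x\rangle^\nu+\delta\langle x\rangle^n,\qquad \|u\|_\omega=\sup\frac{|u|}{\omega}<\infty,\qquad I=\sum_y\langle y\rangle^{M-1}\frac{|f(y)|}{\omega(y)} .$$

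We have $\omega(x)\le\langle x-y\rangle^K\omega(y)$ with $K$ independent of $\delta$. All constants below are also independent of $\delta$. By (5), $a=\nabla^Mu_j$ satisfies $\sum\langle y\rangle^{M-1}|a(y)|/\omega(y)\le CI$.

If $n=0$, then $\omega$ decreases in $|x|$, so Lemma 3(b) gives $|u_j|\le CI\omega$. If $n\ge1$, summing the bound of Lemma 3(b) $n$ times from the origin gives

$$|u_j(x)|\le C_u\langle x\rangle^{n-1}+C\langle x\rangle^{n-1}\sum_y\min(\langle x\rangle,\langle y\rangle)\langle y\rangle^{M-1-n}|a(y)|\le(C_u+CI)\,\omega(x).$$

The last step uses $\langle x\rangle^{n-1}\min(\langle x\rangle,\langle y\rangle)\langle y\rangle^{-n}\omega(y)\le\omega(x)$. In both cases (5) yields $\|u\|_\omega\le C_u+CI$.

By (2), $I\le\sum_yv(y)|u(y)|/\omega(y)$ for a summable $v\geq0$ independent of $\delta$. Splitting off a large finite part of this sum gives $CI\le C_u'+\frac12\|u\|_\omega$. Thus $\|u\|_\omega$ is bounded uniformly in $\delta$. Let $\delta\to0$. ∎

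**Lemma 5.** *Let $u\in\mathcal S_\gamma$ with $0\le\gamma<1$. Put $r_j=\lfloor(m_j\gamma-1)/2\rfloor$, so that $-1\le r_j<p_j$. Then*

$$u=O(\langle x\rangle^s),\qquad H_0u\in\ell^1_{\lceil M/2\rceil},\qquad \nabla^{r_j+1}u_j\in\ell^1 .$$

*Moreover, $\mathcal S_0=\ker_{\ell^2}H$.*

*Proof.* Let $r=\lfloor(M\gamma-1)/2\rfloor$. Then $\deg_ju\le r_j\le r<\lfloor M/2\rfloor$ and $r-r_j\le M-m_j$.

If $r=-1$, then $u$ is rapidly decreasing by Lemma 4, and the three claims follow. This case includes $\gamma=0$. Conversely, $\ell^2$ solutions clearly lie in $\mathcal S_0$.

If $r\ge0$, Lemma 4 gives $u=O(\langle x\rangle^r)$, so $H_0u\in\ell^1_{M-1-r}\subset\ell^1_{\lceil M/2\rceil}$. By (5), $\nabla^{m_j}u_j\in\ell^1_{M-1-r}\subset\ell^1_{m_j-1-r_j}$. Apply Lemma 3(b) with $n=r_j+1$ and $l=m_j$. ∎

When $r_j\ge0$, it follows that

$$u_j(x)=c_j^\pm x^{r_j}+o(|x|^{r_j})\qquad(x\to\pm\infty). \tag{6}$$

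For $\gamma>0$, call the numbers $c_j^\pm$ with $m_j\gamma=2r_j+1$ the *leading coefficients* of $u\in\mathcal S_\gamma$. They are linear in $u$, and they all vanish exactly when $u\in\mathcal S_{<\gamma}$.

## 4. Estimates in one channel

From now on, $z\to0$ in any manner in the open upper half-plane, and powers of $z$ are principal. We write

$$a(z)=L(z^\theta)$$

if $z^{-\theta}a(z)$ has a finite limit, possibly zero. If $a$ depends on parameters, "with bound $b$" means in addition that $|z^{-\theta}a(z)|\le Cb$ for small $z$, uniformly in the parameters. Lemmas 6–8 also hold in the lower half-plane, with the same proofs.

In this section we drop the index $j$.

**Lemma 6.** *Let $A,B\in\ell^1$ and let $n,n'\ge0$ be integers. Then $\langle\nabla^nA,g\nabla^{n'}B\rangle=L(z^\theta)$ with bound $\|A\|_1\|B\|_1$, where $\theta=\min\{0,(n+n'+1-m)/m\}$.*

*Proof.* Put $l=n+n'$. Since $\bar q=-e^{ik}q$, it suffices by dominated convergence to show that

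$$\int\frac{\varphi\, q^le^{ikx}}{\lambda-z}\,dk=L(z^\theta)\quad\text{with bound }1,\text{ uniformly in }x.$$

For small $z$, the function $\lambda-z$ has exactly $m$ zeros in $|k|<\varepsilon$. They are simple and have the form $\kappa_a(z)=c_az^{1/m}(1+o(1))$ with $c_a\ne0$. Each is nonreal, so by continuity each stays in one half-plane. By Cauchy's formula on $|k|=\varepsilon$,

$$\frac{q(k)^l}{\lambda(k)-z}=\sum_a\frac{q(\kappa_a)^l}{\lambda'(\kappa_a)}\,\frac1{k-\kappa_a}+b(k,z),$$

where $b$ is jointly analytic for $|k|<\varepsilon$ and small $z$. The term $b$ contributes $L(1)$ with bound $1$. The residues are $L(z^{(l+1-m)/m})$.

Finally, let $\check\varphi(x)=\int\varphi e^{ikx}dk$. For $\operatorname{Im}\kappa>0$,

$$\int\frac{\varphi(k)e^{ikx}}{k-\kappa}\,dk=i\int_0^\infty e^{i\kappa t}\check\varphi(x-t)\,dt .$$

This is bounded by $\|\check\varphi\|_{L^1}$ and converges as $\kappa\to0$. The case $\operatorname{Im}\kappa<0$ is symmetric. ∎

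Put $\beta_a=(\sigma-a)/m$ for integers $a\ge-1$. Thus $\beta_a>0$ exactly when $a<p$. Define $\iota:\mathbb C^p\to\ell^2(\mathbb Z)$ by $\iota c=\sum_{a=0}^{p-1}c_a\nabla^a\delta_0$, and set

$$K(z)=1-\iota^*(1-\chi^2)g\iota,\qquad N=(K+\iota^*g\iota)^{-1},\qquad \tilde g=g-g\iota N\iota^*g .$$

The matrix $K$ is analytic at $0$. If $p=0$, then $\tilde g=g$.

For $-1\le r<p$, say that a polynomially bounded scalar sequence $u$ has *type $r$* if $\operatorname{supp}\hat u\subset\operatorname{supp}\chi$, $\nabla^{r+1}u\in\ell^1$ and $\lambda u\in\ell^1_p$. In Lemma 5, $u_j$ has type $r_j$.

**Lemma 7.** *(a) We have $\det(K+\iota^*g\iota)=(c+o(1))z^{-\lfloor m^2/4\rfloor/m}$ with $c\ne0$, and $N_{ab}=L(z^{\beta_a+\beta_b})$.*

*(b) The kernel satisfies $\tilde g(x,y)=L(1)$ with bound $\langle x\rangle^\sigma\langle y\rangle^\sigma$.*

*(c) If $u$ has type $r$, then $(\iota^*zgu)_a=L(z^{\beta_r-\beta_a})$, and $(z\tilde gu)(x)=L(z^{\beta_r})$ with bound $\langle x\rangle^\sigma$.*

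*(d) If $u,v$ have types $r,r'$, then $\langle\lambda u,zgv\rangle=L(z^{\min\{1,\,\beta_r+\beta_{r'}\}})$.*

*Proof.* (a) Let $\Delta=\operatorname{diag}(z^{\beta_a})_{0\le a<p}$. By Lemma 6, $\Delta\iota^*g\iota\Delta$ has a limit $A_0$, while $\Delta K\Delta\to0$.

Suppose $A_0b=0$, and take $z=i\eta$. On this ray $\Delta^*$ is a constant unitary matrix times $\Delta$, so $\langle\iota\Delta b,g\iota\Delta b\rangle\to0$. Write $\lambda(k)\sim c_0k^m$. Take imaginary parts, substitute $k=\eta^{1/m}t$ and apply Fatou's lemma:

$$\int_{\mathbb R}\frac{\big|\sum_ab_a\,i^{\beta_a}(it)^a\big|^2}{c_0^2t^{2m}+1}\,dt=0 .$$

Hence $b=0$, and $A_0$ is invertible. Since $2\sum_{0\le a<p}\beta_a=p(m-p)/m=\lfloor m^2/4\rfloor/m$, part (a) follows.

(b) Expanding $e^{-ikx}=(1-q)^x$ in powers of $q$ gives

$$\delta_x=\tilde\delta_x+\iota c(x),\qquad c_a(x)=(-1)^a\binom xa=O(\langle x\rangle^a). \tag{7}$$

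Here $\tilde\delta_x$ is finitely supported, and its Fourier transform is divisible by $q^p$. By Lemma 3(a), for each $n\in\{\lfloor\sigma\rfloor,\lceil\sigma\rceil\}$ there is a finitely supported $A_{x,n}$ with

$$\tilde\delta_x=\nabla^nA_{x,n},\qquad\|A_{x,n}\|_1\le C\langle x\rangle^n. \tag{8}$$

Apply Lemma 6 with both values of $n$ and take the geometric mean of the two bounds. This gives

$$\langle\tilde\delta_x,g\tilde\delta_y\rangle=L(1)\quad\text{with bound }\langle x\rangle^\sigma\langle y\rangle^\sigma,$$

$$\langle\tilde\delta_x,g\nabla^a\delta_0\rangle,\ \langle\nabla^a\delta_0,g\tilde\delta_x\rangle=L(z^{-\beta_a})\quad\text{with bound }\langle x\rangle^\sigma\qquad(0\le a<p). \tag{9}$$

In the first line we use $n'=m-1-n$. In the second, convergence comes from the choice $n=\lceil\sigma\rceil$.

Part (b) now follows from (7), part (a) and the identities

$$\tilde g\iota=g\iota NK,\qquad \iota^*\tilde g=KN\iota^*g,\qquad \iota^*\tilde g\iota=K-KNK .$$

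(c) Since $\varphi\lambda/q^m$ is smooth, $\lambda u=\nabla^{m-1-r}B$ with $B\in\ell^1$. We claim that for finitely supported $A$ and $0\le n\le p$,

$$\langle\nabla^nA,zgu\rangle=L(z^{(n-r)/m}),\quad\text{with bound }\|A\|_1\text{ if }n\ge r. \tag{10}$$

If $n>r$, move $r+1$ differences onto $u$ and use Lemma 6. If $n\le r$, write $zgu=g\nabla^{m-1-r}B-u$ and use Lemma 6 on the first term. The second term is independent of $z$, and for $n=r$ it contributes at most $\|A\|_1\|\nabla^ru\|_\infty$. This proves (10).

Taking $A=\delta_0$ gives the first assertion, and hence $(N\iota^*zgu)_a=L(z^{\beta_r+\beta_a})$. Both values of $n$ in (8) are at least $r$. The geometric mean therefore gives $\langle\tilde\delta_x,zgu\rangle=L(z^{\beta_r})$ with bound $\langle x\rangle^\sigma$. By (9), the same holds with $\tilde g$ in place of $g$. Also $\iota^*z\tilde gu=KN\iota^*zgu=L(z^{\beta_r})$. Now use (7).

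(d) We have $r'+1\le m-1-r$. Summing by parts $r'+1$ times gives

$$\langle\lambda u,zgv\rangle=z\,\big\langle\nabla^{m-2-r-r'}B,\ g\,(\nabla^*)^{r'+1}v\big\rangle .$$

There are no boundary terms. Indeed, for $0\le l\le r'$, Lemma 3(a) and $\lambda u\in\ell^1_{r'+1}$ give $\nabla^{m-2-r-l}B\in\ell^1_{r'-l}$, while $\nabla^lgv=O(\langle x\rangle^{r'-l})$ for fixed $z$. Apply Lemma 6. ∎

## 5. A reference operator with bounded Green function

Let $J_j=\Pi_j^*\iota_j$, let $J=(J_j)_j:\bigoplus_j\mathbb C^{p_j}\to\ell^2(\mathbb Z;\mathbb C^d)$, and put

$$H_1=H_0+JJ^*,\qquad V_1=V-JJ^*,\qquad G_1(z)=(H_1-z)^{-1}.$$

Then $H=H_1+V_1$. The columns of $J$ decrease rapidly, so $V_1$ satisfies (2). By (4), $1+J^*GJ=\bigoplus_jN_j^{-1}$. Hence

$$G_1=G-GJ(1+J^*GJ)^{-1}J^*G=R+\sum_j\Pi_j^*\tilde g_j\Pi_j, \tag{11}$$

$$\det(1+J^*GJ)=(c+o(1))\,z^{-\sum_j\lfloor m_j^2/4\rfloor/m_j},\qquad c\ne0 . \tag{12}$$

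For nonreal $z$, these operators and their adjoints are continuous on rapidly decreasing sequences. Resolvent identities therefore hold on polynomially bounded sequences.

Let $Y=\ell^1_s$, and let $X$ be the space of sequences with finite norm

$$\|u\|_X=\sup_x\langle x\rangle^{-s}|u(x)|+\sum_j\sup_x\langle x\rangle^{-\sigma_j}|u_j(x)| .$$

Both $Y$ and, by Lemma 5, $\mathcal S_{<1}$ lie in $X$. Write $a=L_X(z^\theta)$ if $z^{-\theta}a(z)$ is bounded in $X$ and converges pointwise.

**Lemma 8.** *(a) For $f\in Y$, we have $G_1f=L_X(1)$ and $\|G_1f\|_X\le C\|f\|_Y$.*

*(b) Let $u\in\mathcal S_\gamma$ and $v\in\mathcal S_{\gamma'}$ with $\gamma,\gamma'<1$. Put $\alpha=(1-\gamma)/2$ and $\alpha'=(1-\gamma')/2$. Then*

$$zG_1u=L_X(z^\alpha),\qquad\langle H_1u,zG_1v\rangle=L(z^{\alpha+\alpha'}).$$

*Proof.* The operator $R(z)$ is bounded on $X$ and converges in operator norm. By (4), $\Pi_j^*$ maps $O(\langle x\rangle^{\sigma_j})$ boundedly into $X$. So (a) follows from (11) and Lemma 7(b).

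The component $u_j$ has type $r_j$, and $\beta_{r_j}\ge\alpha$ in channel $j$. So the first claim of (b) follows in the same way from Lemma 7(c).

For the second claim, let $c=(1+J^*GJ)^{-1}J^*zGv$. Then $zG_1v=zGv-GJc$ and $J^*zG_1v=c$. Using $H_0G=1+zG$, we obtain

$$\langle H_1u,zG_1v\rangle=\langle H_0u,zGv\rangle-\langle J^*\bar zG(\bar z)u,\,c\rangle .$$

The first term equals $z\langle H_0u,Rv\rangle+\sum_j\langle\lambda_ju_j,zg_jv_j\rangle$. It is $L(z^{\alpha+\alpha'})$ by Lemma 7(d), since $\alpha+\alpha'\le1$. By Lemma 7(a,c), the second term is a sum of products $L(z^{\alpha-\beta_a})\,L(z^{\alpha'+\beta_a})$. ∎

Let $G_1(0)f$ denote the pointwise limit from the upper half-plane. The next lemma says that a solution carrying no flux has no component of critical growth.

**Lemma 9.** *If $f\in Y$, $u=G_1(0)f$ and $\langle f,u\rangle$ is real, then $u_j=o(|x|^{p_j})$ for every $j$.*

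*Proof.* For even $m_j$ this follows from $u\in X$. Suppose that $m_j=m=2p+1$, and drop $j$ from $g$, $\iota$ and $\lambda$.

Let $\psi=G_1(i\eta)f$. Then $\eta\|\psi\|^2=\operatorname{Im}\langle f,\psi\rangle\to0$.

Since $f_j\in\ell^1_p$, (7) and (8) give $f_j=\nabla^pA+\chi^2\iota c^0$ with $A\in\ell^1$. Here we absorbed $(1-\chi^2)\iota c^0$ into the first term. From $\psi=G(f-JJ^*\psi)$ we get

$$\psi_j=g\,(\nabla^pA+\chi^2\iota c)$$

for some $c=c(\eta)\in\mathbb C^p$.

Put $\rho=\eta^{1/m}$ and $q_\rho(t)=q(\rho t)/\rho$. Restricting Parseval's integral to $|k|\le\rho$ gives

$$\int_{-1}^1\Big|q_\rho(t)^p\hat A(\rho t)+\sum_{a<p}\rho^{a-p}c_a\,q_\rho(t)^a\Big|^2dt\le C\eta\|\psi_j\|^2\to0 .$$

On $[-1,1]$ we have $q_\rho(t)\to it$ and $\hat A(\rho t)\to\hat A(0)$ uniformly. Linear independence of monomials therefore gives $\hat A(0)=0$ and $c_a=o(\rho^{p-a})$.

By Lemma 6, $(\nabla^pg\chi^2\nabla^a\delta_0)(x)=O(\rho^{a-p})$. Letting $\eta\to0$ thus gives

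$$\nabla^pu_j=\tau*A,\qquad\tau=\lim_{\eta\to0}g\nabla^{m-1}\delta_0 .$$

The sequence $\nabla\tau$ has the smooth Fourier transform $\varphi q^m/\lambda$, so $\tau$ has limits at $\pm\infty$. Hence $\nabla^pu_j(x)\to\tau(\pm\infty)\hat A(0)=0$ as $x\to\pm\infty$. ∎

## 6. Proof of Theorem 2

**Step 1: factorization.** Choose a summable sequence $v_x>0$ with $v_x\ge\sum_y\langle x\rangle^s\|(V_1)_{xy}\|\langle y\rangle^s$. Let $W$ be multiplication by $v_x^{1/2}\langle x\rangle^{-s}$. Then $V_1=WUW$, where $U$ is self-adjoint and is bounded by the Schur test with weights $v_x^{1/2}$.

The operator $W$ is Hilbert–Schmidt and maps $\ell^2\to Y$ and $X\to\ell^2$ boundedly. It turns bounded pointwise convergence in $X$ into norm convergence in $\ell^2$. Set

$$T(z)=1+WG_1(z)WU .$$

Then

$$\det(1+VG)=\det(1+J^*GJ)\,\det T(z). \tag{13}$$

By Lemma 8(a) and dominated convergence, $T(z)-1$ converges in Hilbert–Schmidt norm to a limit $T(0)-1$. Its trace $\sum_{x,y}\operatorname{tr}\big((V_1)_{xy}G_1(y,x)\big)$ also converges.

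**Step 2: $\ker T(0)=W\mathcal S_{<1}$.** For $u\in\mathcal S_{<1}$ we have $V_1u=-H_1u$, so

$$T(z)Wu=-W\,zG_1u . \tag{14}$$

This tends to $0$ by Lemma 8(b).

Conversely, suppose $T(0)y=0$. Put $f=-WUy\in Y$ and $u=G_1(0)f\in X$. Then $y=Wu$ and $f=-V_1u$. Passing to the limit in $(H_1-z)G_1f=f$ gives $H_1u=f$, so $Hu=0$. The number $\langle f,u\rangle=-\langle Uy,y\rangle$ is real, so Lemma 9 gives $\gamma(u)<1$.

Since $T(0)-1$ is compact and $W$ is injective, $\mathcal S_{<1}$ is finite-dimensional. If it is zero, then $T(0)$ is invertible. The last claim of the theorem then follows from

$$(H-z)^{-1}=G_1-G_1WUT^{-1}WG_1 .$$

**Step 3: reduction to a matrix.** Choose a basis $(u^{(i)})$ of $\mathcal S_{<1}$ adapted to the filtration. It consists of a basis of $\mathcal S_0$ and, for each $0<\gamma<1$, representatives of a basis of $\mathcal S_\gamma/\mathcal S_{<\gamma}$. Put

$$\gamma_i=\gamma(u^{(i)}),\qquad\alpha_i=\tfrac12(1-\gamma_i),\qquad\Lambda=\operatorname{diag}(z^{\alpha_i}).$$

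Then $\det\Lambda^2=z^{\mathcal N(H,0)}$.

Let $\Phi$ have columns $Wu^{(i)}$, and let $\Psi=U\Phi$. Both are injective, because $\Phi=-WG_1(0)W\Psi$. By (14), Lemma 8(b) in both half-planes, and $T(z)^*U=UT(\bar z)$, the operators

$$T\Phi\Lambda^{-1},\qquad\Lambda^{-1}\Psi^*T,\qquad\Lambda^{-1}\Psi^*T\Phi\Lambda^{-1} \tag{15}$$

converge in norm. For the third, note that $(\Psi^*T\Phi)_{il}=\langle H_1u^{(i)},zG_1u^{(l)}\rangle$. In particular, $\Psi^*T(0)=0$.

Choose $\Phi_1,\Psi_1$ with $\Phi_1^*\Phi=1=\Psi^*\Psi_1$, and let $F=\Psi_1\Phi_1^*$. If $(T(0)+F)y=0$, applying $\Psi^*$ gives $\Phi_1^*y=0$. Then $y\in\ker T(0)=\operatorname{ran}\Phi$, so $y=0$. Thus $T(0)+F$ is invertible, and $Z=(T+F)^{-1}$ converges in norm.

Recall that $\det(1+A)=\det_2(1+A)e^{\operatorname{tr}A}$, that $\det_2$ is continuous in Hilbert–Schmidt norm, and that it is nonzero when $1+A$ is invertible [17, Ch. 9]. By Step 1, $\det(T+F)$ therefore has a nonzero limit. Moreover,

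$$\det T=\det(T+F)\,\det\mathcal E,\qquad\mathcal E=1-\Phi_1^*Z\Psi_1 .$$

The identities $Z\Psi_1=\Phi-ZT\Phi$ and $\Phi_1^*Z=\Psi^*-\Psi^*TZ$ give

$$\mathcal E=\Psi^*T\Phi-\Psi^*T\,Z\,T\Phi .$$

By (15), $\Lambda^{-1}\mathcal E\Lambda^{-1}$ converges to a matrix $\mathcal E_0$. In view of (12) and (13), it remains only to prove that $\mathcal E_0$ is invertible.

**Step 4: positivity.** Suppose $\mathcal E_0b=0$. Take $z=i\eta$ and put

$$c=\Lambda^{-1}b,\qquad y=Z\Psi_1c=\Phi c-y',\qquad y'=ZT\Phi c .$$

By (15), $y'$ is bounded in $\ell^2$. Also $Ty=\Psi_1\mathcal Ec$ and $\Lambda^{-1}\mathcal Ec\to0$. Hence

$$\langle Uy,Ty\rangle=\langle c,\mathcal Ec\rangle-\langle Uy',\Psi_1\mathcal Ec\rangle\to0 .$$

The imaginary part of the left side is $\eta\|\psi\|^2$, where $\psi=-G_1WUy$.

Let $u^z=\sum_ib_iz^{-\alpha_i}u^{(i)}$. Then $\psi=u^z+zG_1u^z+G_1WUy'$. Lemma 8 now gives

$$\eta\|\psi\|^2\to0,\qquad\|\psi-u^z\|_X\le C. \tag{16}$$

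**Step 5: scaling.** Fix a channel $j$ and let $\rho=\eta^{1/m_j}$. For a scalar sequence $a$, define $a^\rho(t)=\rho^{\sigma_j}a(\lfloor t/\rho\rfloor)$ for $t\in\mathbb R$. Then $\|a^\rho\|_{L^2}^2=\eta\|a\|^2$. By (16),

$$\psi_j^\rho\to0\ \text{ in }L^2,\qquad|\psi_j^\rho(t)-(u^z_j)^\rho(t)|\le C(2\rho+|t|)^{\sigma_j}. \tag{17}$$

Let $u\in\mathcal S_\gamma$ with $\gamma<1$, and put $\alpha=(1-\gamma)/2$. Then

$$\eta^{-\alpha}u_j^\rho(t)=\rho^{(m_j\gamma-1)/2}\,u_j(\lfloor t/\rho\rfloor).$$

This converges in $L^2_{\rm loc}(\mathbb R\setminus\{0\})$. If $m_j\gamma=2r_j+1$, the limit is $c_j^\pm t^{r_j}$ on $\pm t>0$. Otherwise the limit is zero. For $r_j\ge0$ this follows from (6). For $r_j=-1$ we have $u_j\in\ell^2$, and the squared norm on $|t|\ge\delta$ is at most $\rho^{m_j\gamma}$ times a vanishing tail of $\sum|u_j|^2$.

Thus $(u_j^z)^\rho$ converges on each half-line to a polynomial $P^\pm$, all of whose terms have degree less than $\sigma_j$. By (17), $|P^\pm(t)|\le C|t|^{\sigma_j}$. Letting $t\to0$ forces $P^\pm=0$.

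In a fixed channel, different values of $\gamma$ give different powers of $t$. Since $j$ was arbitrary, for each $\gamma>0$ all leading coefficients of $\sum_{\gamma_i=\gamma}b_iu^{(i)}$ vanish. This sum then lies in $\mathcal S_{<\gamma}$. By the choice of basis, $b_i=0$ whenever $\gamma_i>0$.

Now $u^z=z^{-1/2}u$ with $u=\sum_{\gamma_i=0}b_iu^{(i)}$. By (16), $|u(x)|=\lim\eta^{1/2}|\psi(x)|=0$ for every $x$. Hence $b=0$, and Theorem 2 is proved. ∎

## 7. Proof of Theorem 1

**Reduction to the full line.** If $\Omega$ is not the full lattice, let $H_-$ be the compression of $H_0$ to its complement. Replace $H,H'$ by $H\oplus H_-$ and $H'\oplus H_-$. These are admissible on the full lattice, and $D$ is unchanged.

A solution of $H\oplus H_-$ is a sum $u+u_-$ of solutions of the two parts. The channel components of $u$ decrease rapidly at $-\infty$, and those of $u_-$ decrease rapidly at $+\infty$. So $\gamma(u+u_-)=\max\{\gamma(u),\gamma(u_-)\}$, each $n_\gamma$ is additive, and the contribution of $H_-$ cancels in $\mu$. We may therefore assume that $\Omega$ is the full lattice.

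**Part 2 away from flat bands.** Apply Theorem 2 to $H=H_0+V$ and to $H'=H_0+V'$, and divide the determinants.

**Part 2 at a flat-band energy $E$.** Here $V$ and $V'$ are finitely supported. Let $P$ be the eigenprojection of $H_0$ at $E$. Its symbol projects onto the branches identically equal to $E$. It is therefore analytic, and $\Pi_jP=0$.

Let $P_0$ be the projection onto $P(\operatorname{ran}V+\operatorname{ran}V')$, a finite-dimensional space of rapidly decreasing sequences. Put $Q=P-P_0$. Then $QV=QV'=0$, so $QH=HQ=EQ$, and likewise for $H'$. Consequently, the pair $H+Q$, $H'+Q$ has the same determinant $D$. Now

$$H+Q=(H_0+P)+(V-P_0).$$

The operator $H_0+P$ has an analytic symbol, the same channels at $E$, and no flat band at $E$. Also $V-P_0$ satisfies (2). So Theorem 2 applies to $H+Q$ and to $H'+Q$.

At energy $E$, the solutions of $H+Q$ are exactly the solutions of $H$ with $Qu=0$. Every solution of $H$ splits as $Qu+(1-Q)u$, and the channel components of $Qu$ decrease rapidly. Hence $n_\gamma(H,E)=n_\gamma(H+Q,E)$ for $\gamma>0$. The eigenprojections satisfy

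$$1_{\{E\}}(H)=Q+1_{\{E\}}(H+Q).$$

The same statements hold for $H'$. This proves part 2, together with the finiteness claims for the $n_\gamma$ and for the rank of the difference of eigenprojections.

**Part 1.** Apply part 2 with $H'=H_0$. Near any $E$, the function $|D(z)(z-E)^{-\mu(E)}|$ is bounded above and below. So $\mu(E')=0$ for all nearby $E'\ne E$. If $E'$ is neither a threshold nor a flat-band energy, Theorem 2 gives $\mu(E')=n_0(H,E')$. Hence the eigenvalues of $H$ do not accumulate. As $H$ is bounded, there are finitely many.

Off the finite set of eigenvalues, thresholds and flat-band energies, we have $\mathcal S_{<1}=0$. The matrix elements of the resolvent are locally bounded there by Theorem 2, so the spectrum is absolutely continuous there.

**Part 3.** By parts 1 and 2, the set $\Sigma=\{E:\mu(E)\ne0\}$ is finite. The determinant $D$ extends continuously and without zeros to the closed upper half-plane minus $\Sigma$. Take the continuous branch of $\arg D$ that tends to $0$ at infinity.

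By (3), $\theta=-2\arg D$ on the real axis is a phase of $\det S$. It vanishes for large $|E|$, where $D$ is real and close to $1$. Near $E\in\Sigma$, part 2 gives

$$\arg D(z)=\text{const}+\mu(E)\arg(z-E)+o(1).$$

So the one-sided limits of $\theta$ exist, and $\theta(E+0)-\theta(E-0)=2\pi\mu(E)$. The continuous increments and the jumps of $\theta$ add up to zero. Hence $w=-\sum_E\mu(E)$. ∎

## 8. Special cases and sharpness

**Quadratic thresholds.** If $M=2$, only $\gamma=0$ and $\gamma=\frac12$ contribute. By Lemma 4, $\mathcal S_{1/2}$ consists of the bounded solutions whose components in the channels of order one tend to zero. Modulo $\ell^2$ solutions, these are the half-bound states. The rule "one per bound state, one half per half-bound state" thus holds for every periodic lead with quadratic thresholds and no flat band, under any finite-range perturbation with a first moment.

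**The Childs–Gosset theorem.** Let $H$ be as in [1], and let $H'$ consist of $n$ bare paths and $m_{\rm int}$ isolated vertices. Then

$$\sum_E\mathcal N(H',E)=m_{\rm int},\qquad\sum_E\mathcal N(H,E)=n_b+n_c+\tfrac12n_h,$$

so $w$ equals (1).

To match conventions, write $z=\zeta+\zeta^{-1}$ with $|\zeta|<1$. A Schur complement gives $D=\pm W_{\rm CG}(\zeta)/(1+\zeta^2)^{m_{\rm int}}$, where $W_{\rm CG}$ is the polynomial $W$ of [1]. On the lower unit semicircle, (3) becomes

$$\det S=\zeta^{2m_{\rm int}}\,W_{\rm CG}(1/\zeta)/W_{\rm CG}(\zeta),$$

which is $(-1)^n$ times their determinant. Their winding number around the whole circle is $2w$.

**A fractional example.** Take the full line with $d=1$ and $h(k)=(2-2\cos k)^\ell$. Let $H'=H_0$ and $H=H_0+|\delta_0\rangle\langle\delta_0|$. At $E=0$, the solutions $x^r$ of $H_0$ with $0\le r<\ell$ have weights $1-(2r+1)/(2\ell)$. The perturbation changes the count in three ways:

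* At $E=0$, only the polynomials vanishing at the origin survive. This loses $1-1/(2\ell)$.
* The half-bound state $(-1)^x$ at the top of the band disappears. This loses $\frac12$.
* One eigenvalue appears above the band. This gains $1$.

Theorem 1 gives $w=\frac12-\frac1{2\ell}$. This agrees with a direct calculation from $D(z)=1+\frac1{2\pi}\int(h-z)^{-1}dk$. Across the band, $\arg D$ stays in $(0,\pi)$ and runs from $\pi(1-\frac1{2\ell})$ to $\frac\pi2$.

Degenerate thresholds also occur on unweighted graphs. Join two integers when their distance lies in $\{1,2,3,4,5,7,8\}$. The adjacency symbol then has a critical point of order four at $k=\pi$.

**The moment exponent is optimal for every even $M$.** Keep $h=(2-2\cos k)^\ell$, so that $M=2\ell$, and let $V(x)=-a\langle x\rangle^{-M}$. This potential has finite moments of every order less than $M-1$.

Fix $0\neq f\in C_c^\infty(1,2)$ and put $f_n(x)=f(4^{-n}x)$. For large $n$,

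$$\langle f_n,Hf_n\rangle\le(C-ca)\,4^{n(1-M)},$$

with $c,C>0$ independent of $a$. Distinct $f_n$ with large $n$ are orthogonal and are not coupled by $H$. So for large $a$ there are infinitely many negative eigenvalues, and the theorem fails.

**Flat bands need a stronger hypothesis than decay.** Take a lead consisting of a path and one isolated vertex per cell. A nowhere vanishing potential on the isolated vertices that tends to zero, however fast, creates infinitely many distinct eigenvalues.
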